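\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{problem*}{Problem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{auxiliarytheorem*}{Auxiliary Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Thresholds on Fano complete intersections]{Log canonical thresholds on smooth Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over $\mathbb{C}$. Homology and cohomology have rational coefficients.}

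\begin{document}

\begin{abstract}
Let $X$ be a smooth Fano complete intersection of dimension $n$ that is neither a linear space nor a quadric.
We prove that the average of any $n+1$ effective anticanonical $\QQ$-divisors on $X$ without a common point
is Kawamata log terminal. This would follow from the conjectured K-stability of $X$,
and we establish it for every codimension and every index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:introduction}

Complete intersections are the simplest Fano manifolds to write down,
but the existence of K\"ahler--Einstein metrics on them is still not understood.
The expected answer is the following, see \cite[Conjectures~1.1 and~1.2]{CDG}.

\begin{conjecture*}
A smooth Fano complete intersection in a projective space is K-stable, unless it is a linear space or a quadric.
\end{conjecture*}

To survey the known cases, we fix notation for the whole paper.
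Let $X\subset\PP^{N-1}$ be a smooth complete intersection of dimension $n\geqslant 1$,
given by forms $f_1,\ldots,f_c$ of degrees $d_1,\ldots,d_c\geqslant 2$, so that $N=n+c+1$.
Let $H$ be the hyperplane class, and set
$$
r=N-\sum_{j=1}^{c}d_j,\qquad e=\sum_{j=1}^{c}(d_j-1).
$$
Then $-K_X\sim rH$ and $r+e=n+1$. We assume that $r>0$.
Note that $e=0$ for a linear space, $e=1$ for a quadric, and $e\geqslant 2$ in all other cases.

Campo, DeVleming and Duarte Guerreiro proved the conjecture for a general $X$ of every multidegree \cite{CDG}.
It is known for all smooth hypersurfaces with $r=1$ \cite{FujitaAlpha}, with $r=2$ \cite{AZ}, and with $n\geqslant r^3$ \cite{AZSeshadri}.
K.~Liu and H.~Xu treat cubics, quartics, and hypersurfaces of degree $d$ with $n\leqslant 2d$ in \cite{LiuXu},
where one can also find the history of the cubic case.
In higher codimension, it is known for intersections of two quadrics \cite{AGP},
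for $r=1$ and $n\geqslant 10c$ \cite{Zhuang}, and for hypersurfaces in quadrics with $r=1$ \cite{Hu}.

The conjecture is a statement about singularities of anticanonical divisors.
For a prime divisor $E$ on a smooth birational model $\mu\colon\widetilde{X}\to X$, let $A_X(E)$ be its log discrepancy, and put
$$
S_X(E)=\frac{1}{(-K_X)^n}\int_0^\infty\mathrm{vol}\big(\mu^*(-K_X)-uE\big)du.
$$
By \cite{FujitaCriterion,Li,BlumXu}, K-stability means that $\beta(E)=A_X(E)-S_X(E)$ is positive for every $E$.
Moreover, $S_X(E)$ is the limit of the largest orders of vanishing along $E$ of anticanonical divisors
of basis type \cite{FujitaOdaka,BlumJonsson}.

Now take effective $\QQ$-divisors $D_0,\ldots,D_n$ such that $D_i\sim_{\QQ}-K_X$ and their supports have no common point.
The homogeneous coordinate ring of $X$ is a free module over the polynomial ring generated by the equations
of suitable multiples of these divisors. Bases made of monomials in these equations, multiplied by module generators, give
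\begin{equation}
\label{equation:Zhang}
S_X(E)\geqslant\frac{1}{n+1}\sum_{i=0}^{n}\ord_E(D_i).
\end{equation}
This is a geometric version of Zhang's inequality for successive minima \cite{Zhang}.
Hence, the conjecture predicts a positive answer to the following question.

\begin{problem*}
Suppose that $e\geqslant 2$. Is the pair $\big(X,\frac{1}{n+1}(D_0+\cdots+D_n)\big)$ always Kawamata log terminal?
\end{problem*}

We solve this problem for all smooth Fano complete intersections.

\begin{maintheorem*}
Let $D_0,\ldots,D_n$ be effective $\QQ$-divisors on $X$ such that $D_i\sim_{\QQ}-K_X$ for every $i$ and
$\mathrm{Supp}(D_0)\cap\cdots\cap\mathrm{Supp}(D_n)=\varnothing$. Then the pair
$$
\Big(X,\frac{1}{n+1}\big(D_0+\cdots+D_n\big)\Big)
$$
is log canonical. If $X$ is neither a linear space nor a quadric, then this pair is Kawamata log terminal.
\end{maintheorem*}

We do not prove the conjecture itself. The inequality \eqref{equation:Zhang} can be strict,
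and then our argument does not determine the sign of $\beta(E)$.
Main Theorem does give $\beta(E)>0$ for a class of divisors for which equality is attained, see Corollary~\ref{corollary:beta}.

Main Theorem also shows that the higher codimensional $\alpha$-invariants of every smooth Fano complete intersection satisfy
$$
\alpha^{(k)}(X)\geqslant\frac{k}{n+1}\quad\text{for } k=1,\ldots,n.
$$
Zhu introduced these invariants and proved these inequalities under the assumption of K-semistability \cite{Zhu}.
For a projective space, they amount to a bound of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}.

The log canonical part of Main Theorem follows from an inequality between integers.
Because of the rounding, this inequality is not a formal consequence of K-stability,
so it also gives information in the cases where the conjecture is known.

\begin{auxiliarytheorem*}
Let $g_0,\ldots,g_n$ be forms of positive degrees $l_0,\ldots,l_n$ that have no common zero on $X$.
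Then every prime divisor $E$ over $X$ satisfies
\begin{equation}
\label{equation:main}\tag{$\ast$}
\sum_{i=0}^{n}\Big\lceil\frac{\ord_E(g_i)}{l_i}\Big\rceil\leqslant A_X(E)+e\Big\lfloor\frac{A_X(E)}{r}\Big\rfloor.
\end{equation}
\end{auxiliarytheorem*}

Here $\ord_E(g_i)$ is the order along $E$ of the divisor cut out on $X$ by $g_i$.

We prove both theorems by counting zeros and poles of one rational function.
Following \cite{Mustata,ELM}, we replace $E$ by a subvariety of codimension at most $A_X(E)$
in a space of jets on the affine cone over $X$.
A two-dimensional torus acts on jets by scaling and by rotating the parameter.
The equivariant class of our subvariety, divided by the class of the whole jet space,
is a rational function of degree at most $A_X(E)$.
The forms $g_i$ force it to vanish at integer points, while the Lefschetz theorem bounds the number of its poles.
The torus action and the hypergeometric products that appear below come from Givental's approach
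to quantum cohomology of complete intersections \cite{Givental1,Givental2}, although we use no Gromov--Witten theory.

The paper is organized as follows.
In Section~\ref{section:jets}, we introduce the jet space and its stratification.
In Section~\ref{section:poles}, we bound the poles.
In Section~\ref{section:zeros}, we count the zeros and prove Auxiliary Theorem.
In Section~\ref{section:equality}, we exclude equality and finish the proof of Main Theorem.
Section~\ref{section:applications} contains applications.

\section{Jets on the affine cone}
\label{section:jets}

Let $V=\CC^N$, and let $C\subset V\setminus\{0\}$ be the punctured affine cone over $X$.
Since $X$ is smooth, the differentials $df_1,\ldots,df_c$ are linearly independent at every point of $C$.

Fix a positive integer $m$, and consider the vector space
$$
\mathbb{A}=V\otimes\CC[t]/(t^{Nm}).
$$
The torus $T=(\CC^*)^2$ acts on it by $\gamma(t)\mapsto\lambda\gamma(\nu t)$, where $(\lambda,\nu)\in T$.
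We write $H_T^*(\mathbb{A})=\QQ[h,\epsilon]$, choosing the generators so that the divisor of a function
$F$ with $F(\lambda\gamma(\nu t))=\lambda^a\nu^bF(\gamma)$ has class $ah+b\epsilon$.
For a form $g$ of degree $l$, the coefficient of $t^k$ in $g(\gamma)$ is such a function with $(a,b)=(l,k)$.
For equivariant cohomology and equivariant Borel--Moore homology, we refer to \cite{AndersonFulton,EdidinGraham}.

A closed irreducible $T$-invariant subvariety $Z\subset\mathbb{A}$ of codimension $k$ has a class $[Z]\in\QQ[h,\epsilon]$,
which is homogeneous of degree $k$. The coefficient of $h^k$ is the degree of the cone $Z$, so it is positive.
Whenever we regard $[Z]$ as a polynomial in $h$ alone, we set $\epsilon=1$.

Since $d_j<N$ for every $j$, we can define
$$
\XX=\big\{\gamma\in\mathbb{A}\ \big|\ f_j(\gamma)\equiv 0\ \mathrm{mod}\ t^{d_jm}\ \text{for } j=1,\ldots,c\big\}.
$$
For $0\leqslant i\leqslant m$, set $\XX_i=\XX\cap t^i\mathbb{A}$. These closed subsets are $T$-invariant, and
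$$
\XX=\XX_0\supset\XX_1\supset\cdots\supset\XX_m=t^m\mathbb{A}.
$$
For $i<m$, set $U_i=\XX_i\setminus\XX_{i+1}$.

\begin{lemma}
\label{lemma:strata}
Let $i<m$. The map that sends $\gamma$ to its coefficient of $t^i$ is a composition of affine space bundles $U_i\to C$.
In particular, $U_i$ is smooth and irreducible. Its codimension in $\mathbb{A}$ is $m(N-r)+ri$.
\end{lemma}

\begin{proof}
Write $\gamma=t^i(x_0+x_1t+\cdots)$, where $x_0,\ldots,x_{Nm-i-1}\in V$ and $x_0\ne 0$.
Then $\gamma\in U_i$ if and only if
$$
f_j(x_0+x_1t+\cdots)\equiv 0\ \mathrm{mod}\ t^{d_j(m-i)}
$$
for every $j$. Note that $1\leqslant d_j(m-i)\leqslant Nm-i$.
The constant terms of these congruences say that $x_0\in C$.
For $k\geqslant 1$, the coefficient of $t^k$ is the sum of $df_j(x_0)(x_k)$ and a polynomial in $x_0,\ldots,x_{k-1}$.
As the linear forms $df_j(x_0)$ are independent, the admissible vectors $x_k$ form an affine space
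whose dimension does not depend on $x_0,\ldots,x_{k-1}$.
Counting equations, we see that the codimension is $Ni+(m-i)(N-r)=m(N-r)+ri$.
\end{proof}

For an integer $i\geqslant 0$, put $(h)_i=h(h+1)\cdots(h+i-1)$ and
$$
Q_i(h)=\prod_{j=1}^{c}\ \prod_{\substack{0<k<d_ji\\ d_j\nmid k}}(d_jh+k).
$$
The polynomial $Q_i$ has degree $ei$ and has no integer roots.
Moreover, $Q_{i+1}/Q_i$ is a polynomial of degree $e$ whose roots lie in the open interval $(-i-1,-i)$.

\begin{lemma}
\label{lemma:classes}
Let $0\leqslant i\leqslant m$. Then $\XX_i$ is irreducible of codimension $ri$ in $\XX$, and
\begin{equation}
\label{equation:classes}
[\XX_i]=(h)_i^N\prod_{j=1}^{c}\ \prod_{k=d_ji}^{d_jm-1}(d_jh+k).
\end{equation}
\end{lemma}

\begin{proof}
The linear subspace $t^i\mathbb{A}$ has class $(h)_i^N$. In particular, \eqref{equation:classes} holds for $i=m$,
and $\XX_m$ has codimension $Nm=m(N-r)+rm$ in $\mathbb{A}$.

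Let $i<m$. Inside $t^i\mathbb{A}$, the set $\XX_i$ is cut out by the coefficients of $t^k$ in $f_j(\gamma)$ for $d_ji\leqslant k<d_jm$.
There are $(m-i)(N-r)$ such equations, so every irreducible component of $\XX_i$ has dimension at least $\dim(U_i)$.
On the other hand, since $r>0$, Lemma~\ref{lemma:strata} shows that $U_{i+1},\ldots,U_{m-1}$ and $\XX_m$ have smaller dimensions.
Thus, $U_i$ is dense in $\XX_i$.
By the proof of Lemma~\ref{lemma:strata}, the differentials of our equations are independent along $U_i$.
So $\XX_i$ is a generically reduced complete intersection, and its class is the product of the classes of its equations.
\end{proof}

For a closed irreducible $T$-invariant subvariety $Z\subset\XX$, we set
$$
\Phi_Z(h)=\frac{[Z]}{[\XX]}\in\QQ(h).
$$
This rational function is not zero, and its degree is the codimension of $Z$ in $\XX$.
Cancelling the factors with $d_j\mid k$, we deduce from Lemma~\ref{lemma:classes} the following formula.

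\begin{corollary}
\label{corollary:hypergeometric}
One has $\Phi_{\XX_i}=(d_1\cdots d_c)^{-i}(h)_i^{n+1}/Q_i(h)$.
\end{corollary}

\section{Poles}
\label{section:poles}

Fix an integer $a$ with $0\leqslant a<rm$, and set $q=\lfloor a/r\rfloor$.
In this section, we show that $Q_q\Phi_Z$ is a polynomial for every $Z$ of codimension $a$ in $\XX$.

Let $L\subset\QQ[h,\epsilon]$ be the vector space of all sums
$$
\sum_{i=0}^{q}p_i(h,\epsilon)[\XX_i],
$$
where $p_i$ is homogeneous of degree $a-ri$.
By \eqref{equation:classes}, it depends only on the degrees of the forms $f_j$, and not on the forms themselves.

Let $M_i$ be the $T$-equivariant Borel--Moore homology of $\XX_i$ in degree $2(\dim(\XX)-a)$.
Push-forward to $\mathbb{A}$ gives a linear map
$$
\phi_i\colon M_i\longrightarrow\QQ[h,\epsilon]/L.
$$
We will prove that $\phi_0=0$. Observe that $M_m=0$, because $\dim(\XX_m)<\dim(\XX)-a$.
For $i<m$, the localization sequence and Poincar\'e duality on $U_i$ give an exact sequence
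\begin{equation}
\label{equation:localization}
M_{i+1}\longrightarrow M_i\overset{\rho_i}{\longrightarrow}H_T^{2(a-ri)}(U_i).
\end{equation}

\begin{lemma}
\label{lemma:cohomology}
Let $i<m$. Then $H_T^*(U_i)\cong H^*(X)[\epsilon]$, and the class $h+i\epsilon$ restricts to $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:strata}, we have $H_T^*(U_i)\cong H_T^*(C)$, where $T$ acts on $C$ through the character $\lambda\nu^i$.
The torus $T$ is the product of the subgroup $\{\nu=1\}$, which acts freely on $C$ with quotient $X$,
and the kernel of this character, which acts trivially. This gives the required isomorphism.
Finally, $h+i\epsilon$ is the class of the divisor of a linear function on $C$.
\end{proof}

Let $P\subset H^n(X)$ be the primitive cohomology. By the Lefschetz theorem,
$$
H^*(X)=\QQ[H]/(H^{n+1})\oplus P.
$$
Since $[\XX_i]$ restricts to $1\in H_T^0(U_i)$, Lemma~\ref{lemma:cohomology} gives
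\begin{equation}
\label{equation:decomposition}
H_T^{2(a-ri)}(U_i)=\rho_i(L_i)\oplus P_i.
\end{equation}
Here $L_i\subset M_i$ consists of the products of the fundamental class of $\XX_i$ with homogeneous polynomials of degree $a-ri$.
We have $P_i=P\epsilon^{a-ri-n/2}$ if $n$ is even and $a-ri\geqslant n/2$, and $P_i=0$ otherwise.
By the definition of $L$, we have $\phi_i(L_i)=0$.

\begin{lemma}
\label{lemma:odd}
Suppose that $n$ is odd or $c=0$. Then $\phi_0=0$.
\end{lemma}

\begin{proof}
In these cases $P_i=0$ for every $i$.
By \eqref{equation:localization} and \eqref{equation:decomposition}, the space $M_i$ is spanned by $L_i$ and the image of $M_{i+1}$.
As $M_m=0$, descending induction gives $\phi_i=0$ for every $i$.
\end{proof}

In the remaining case, we eliminate $P_i$ using monodromy.
Let $B$ be the space of all tuples $(f_1,\ldots,f_c)$ of the given degrees that define smooth complete intersections of dimension $n$.
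It is a dense open subset of a vector space. The varieties $X$, $C$, $\XX_i$, $U_i$ are fibres of families over $B$.

\begin{lemma}
\label{lemma:local-systems}
The spaces $M_i$ and $H_T^{2(a-ri)}(U_i)$ form local systems on $B$.
The maps $\phi_i$, the maps in \eqref{equation:localization}, and the isomorphisms in Lemma~\ref{lemma:cohomology}
are morphisms of local systems, where $\QQ[h,\epsilon]/L$ is regarded as a constant one.
\end{lemma}

\begin{proof}
Take $k\gg 0$ and set $W=(\CC^k\setminus\{0\})^2$. For a $T$-variety $Y$, write $Y_T=(Y\times W)/T$.
In a fixed range of degrees, the equivariant Borel--Moore homology of $Y$ is, up to a shift, dual to $H_c^*(Y_T)$.
For a family of $T$-varieties over $B$, the groups $H_c^p(Y_T)$ are the stalks of the sheaf $R^p\pi_!\QQ$,
where $\pi$ is the projection to $B$ of the family of the spaces $Y_T$.

By Ehresmann's theorem, the family of the varieties $X$ is topologically locally trivial.
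Hence, the family of the $\CC^*$-bundles $C\to X$ is equivariantly locally trivial, and its sheaves $R^p\pi_!\QQ$ are local systems.
Passing to an affine space bundle only shifts $R\pi_!\QQ$, so the same holds for $U_i$ by Lemma~\ref{lemma:strata}.
It also holds for the constant family $\XX_m$.
Local systems are closed under kernels, cokernels and extensions.
Thus, the long exact sequence for the decomposition $\XX_i=U_i\sqcup\XX_{i+1}$ gives the assertion for every $\XX_i$ by descending induction.
All the maps in the statement are induced by morphisms of these sheaves.
\end{proof}

\begin{lemma}
\label{lemma:monodromy}
Suppose that $n$ is even and $c\geqslant 1$. Then every linear function on $P$ that is invariant under the monodromy over $B$ is zero.
\end{lemma}

\begin{proof}
Since $B$ is connected, we may check this at a general point of $B$.
Then $X$ is a member of a Lefschetz pencil of hypersurface sections of degree $d_c$
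of the smooth variety $X^\prime=\{f_1=\cdots=f_{c-1}=0\}$.
As $H^{n+2}(X^\prime)=\QQ$, the space $P$ is the kernel of the Gysin map $H^n(X)\to H^{n+2}(X^\prime)$.
Therefore, it is spanned by the vanishing cycles of the pencil.
Since $n$ is even, the Picard--Lefschetz transformation associated with a vanishing cycle $\delta$ maps $\delta$ to $-\delta$.
For both facts, see \cite[Chapters~2 and~3]{Voisin}. So an invariant function vanishes on every vanishing cycle.
\end{proof}

\begin{lemma}
\label{lemma:even}
Suppose that $n$ is even and $c\geqslant 1$. Then $\phi_0=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:cohomology}, the varieties $U_i$ have no equivariant Borel--Moore homology in odd degrees.
The same is true for the linear space $\XX_m$, and hence for every $\XX_i$. Thus, all the maps $\rho_i$ are surjective.

We have $\phi_m=0$. Suppose that $\phi_{i+1}=0$ at every point of $B$.
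By \eqref{equation:localization}, the map $\phi_i$ descends to a morphism of local systems
$$
H_T^{2(a-ri)}(U_i)\longrightarrow\QQ[h,\epsilon]/L.
$$
This morphism vanishes on $\rho_i(L_i)$. Its target is constant, so it vanishes on $P_i$ by Lemma~\ref{lemma:monodromy}.
Now \eqref{equation:decomposition} gives $\phi_i=0$, and we conclude by induction.
\end{proof}

\begin{corollary}
\label{corollary:poles}
Let $Z\subset\XX$ be a closed irreducible $T$-invariant subvariety of codimension $a<rm$, and let $q=\lfloor a/r\rfloor$.
Then $Q_q\Phi_Z$ is a non-zero polynomial of degree $a+eq$.
Moreover, if $a=rq>0$, then there is $\kappa\in\QQ$ such that
$$
Q_q\Phi_Z\equiv\kappa\,(h)_q^{n+1}\quad\mathrm{mod}\ Q_q/Q_{q-1}.
$$
\end{corollary}

\begin{proof}
By Lemmas~\ref{lemma:odd} and \ref{lemma:even}, we have $[Z]\in L$. Then Corollary~\ref{corollary:hypergeometric} gives
$$
Q_q\Phi_Z=\sum_{i=0}^{q}p_i(h)\,(h)_i^{n+1}\,\frac{Q_q}{Q_i}
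$$
for some polynomials $p_i$ with $\deg(p_i)\leqslant a-ri$.
Thus, $Q_q\Phi_Z$ is a polynomial, and its degree is $\deg(\Phi_Z)+\deg(Q_q)=a+eq$.
If $a=rq>0$, then $p_q$ is a constant, and all the summands with $i<q$ are divisible by $Q_q/Q_{q-1}$.
\end{proof}

\section{Zeros}
\label{section:zeros}

In this section, we prove Auxiliary Theorem. Let $g_0,\ldots,g_n$ and $E$ be as in its statement.
No $g_i$ vanishes identically on $X$, since any $n$ forms of positive degrees have a common zero on $X$. Set
$$
A=A_X(E),\qquad b_i=\ord_E(g_i),\qquad \tau_i=\lceil b_i/l_i\rceil.
$$
We use the constructions of Section~\ref{section:jets} with $m>\max\{A,b_0,\ldots,b_n\}$.

\begin{lemma}
\label{lemma:contact}
There is a closed irreducible $T$-invariant subvariety $Z\subset\XX$ of codimension $a\leqslant A$ such that
\begin{equation}
\label{equation:contact}
g_i(\gamma)\equiv 0\ \mathrm{mod}\ t^{b_i}\quad\text{for } i=0,\ldots,n
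\end{equation}
and for every $\gamma\in Z$.
\end{lemma}

\begin{proof}
Choose a log resolution of $X$ and of the divisors of $g_0,\ldots,g_n$ on which $E$ is a divisor, and pull it back along $C\to X$.
We get a log resolution $\widetilde{C}\to C$ and a prime divisor $\widetilde{E}\subset\widetilde{C}$ of log discrepancy $A$,
along which the function $g_i$ has order $b_i$.
Consider the arcs on $\widetilde{C}$ that have contact order $1$ with $\widetilde{E}$
and contact order $0$ with all the other divisors of the resolution.
By \cite[Theorem~2.1]{ELM}, their images form a cylinder of codimension $A$ in the arc space of the smooth variety $C$.
Every arc in this cylinder satisfies \eqref{equation:contact}.

Let $J$ be the variety of morphisms $\mathrm{Spec}\,\CC[t]/(t^m)\to C$.
Since $m>b_i$ for all $i$, the congruences \eqref{equation:contact} define a closed subset of $J$,
which has a component of codimension at most $A$.
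The truncation $U_0\to J$ is a composition of affine space bundles, as in the proof of Lemma~\ref{lemma:strata}.
So the subset of $U_0$ defined by \eqref{equation:contact} also has a component of codimension $a\leqslant A$.
This subset is $T$-invariant and $T$ is connected, so the component is $T$-invariant. We let $Z$ be its closure in $\XX$.
\end{proof}

Fix $Z$ and $a$ as in Lemma~\ref{lemma:contact}, and set $q=\lfloor a/r\rfloor$.
Since $a\leqslant A<rm$, Corollary~\ref{corollary:poles} applies to $Z$.

\begin{lemma}
\label{lemma:zeros}
Let $k$ be an integer with $0\leqslant k<m$, and let $s$ be the number of indices $i$ such that $k<\tau_i$.
Then $\Phi_Z$ vanishes at $h=-k$ to order at least $s$.
\end{lemma}

\begin{proof}
Suppose that $t^kx\in Z$ for some $x\in V$. Since $f_j(t^kx)=t^{kd_j}f_j(x)$ and $kd_j<md_j$, we have $f_j(x)=0$ for all $j$.
Similarly, if $k<\tau_i$, then $kl_i<b_i$, so \eqref{equation:contact} gives $g_i(x)=0$.

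The $N$ forms $f_1,\ldots,f_c,g_0,\ldots,g_n$ vanish simultaneously only at the origin of $V$.
Hence, any $c+s$ of them cut out a cone of codimension $c+s$,
and a general linear subspace $\Lambda\subset V$ of dimension $c+s$ meets this cone only at the origin.
Therefore, $Z$ is disjoint from $t^k\Lambda\setminus\{0\}$, so that $[Z]$ restricts to zero in
$$
H_T^*\big(t^k\Lambda\setminus\{0\}\big)=\QQ[h,\epsilon]/(h+k\epsilon)^{c+s}.
$$
This means that $[Z]$ vanishes at $h=-k$ to order at least $c+s$.
By \eqref{equation:classes}, the polynomial $[\XX]$ vanishes there to order exactly $c$.
\end{proof}

Since $\tau_i\leqslant b_i<m$ for every $i$, Lemma~\ref{lemma:zeros} and Corollary~\ref{corollary:poles} give

\begin{corollary}
\label{corollary:divisibility}
The polynomial $Q_q\Phi_Z$ is divisible by $(h)_{\tau_0}(h)_{\tau_1}\cdots(h)_{\tau_n}$.
\end{corollary}

Comparing degrees and using $r+e=n+1$, we obtain
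\begin{equation}
\label{equation:chain}
\sum_{i=0}^{n}\frac{b_i}{l_i}\leqslant\sum_{i=0}^{n}\tau_i\leqslant a+eq\leqslant A+e\Big\lfloor\frac{A}{r}\Big\rfloor\leqslant\frac{n+1}{r}A.
\end{equation}
This proves Auxiliary Theorem. The inequality \eqref{equation:main} can be an equality.

\begin{example}
\label{example:Fermat}
Let $X$ be the Fermat hypersurface of degree $d\geqslant 2$ and dimension $n>2d-4$, where $n\geqslant 2$.
Then $n/2<r\leqslant n$. Let $E$ be the exceptional divisor of the blow up of a point $x\in X$ with exactly two non-zero coordinates.
Let $g_0$ be an equation of the tangent hyperplane at $x$, let $g_1,\ldots,g_{n-1}$ be general linear forms vanishing at $x$,
and let $g_n$ be a general linear form. These forms have no common zero on $X$, and their orders along $E$ are $d,1,\ldots,1,0$.
Since $A_X(E)=n$, both sides of \eqref{equation:main} are equal to $n+d-1$.
\end{example}

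\section{The case of equality}
\label{section:equality}

We keep the notation of Section~\ref{section:zeros}, and we assume that $e\geqslant 2$.
Our aim is to show that the first term of \eqref{equation:chain} is smaller than the last one.

Suppose that they are equal. Then all the inequalities in \eqref{equation:chain} are equalities. In particular,
$$
a=A=rq,\qquad \tau_0+\cdots+\tau_n=a+eq,
$$
and $q\geqslant 1$, because $A>0$. Consider the rational function
$$
R(h)=\prod_{i=0}^{n}\frac{(h)_{\tau_i}}{(h)_q}
$$
on the open interval $I=(-q,-q+1)$. It has neither zeros nor poles there.

\begin{lemma}
\label{lemma:critical}
The derivative $R^\prime$ has a zero in $I$.
\end{lemma}

\begin{proof}
The two polynomials in Corollary~\ref{corollary:divisibility} have the same degree, so they are proportional.
Therefore, by Corollary~\ref{corollary:poles}, there is a constant $\kappa$ such that
$$
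\prod_{i=0}^{n}(h)_{\tau_i}-\kappa\,(h)_q^{n+1}
$$
is divisible by $Q_q/Q_{q-1}$. The latter polynomial has $e\geqslant 2$ roots in $I$, counted with multiplicities.
Thus, $R-\kappa$ has two distinct zeros in $I$ or a multiple zero in $I$. In both cases, $R^\prime$ vanishes somewhere in $I$.
\end{proof}

\begin{lemma}
\label{lemma:monotone}
One has $R^\prime/R>0$ on $I$.
\end{lemma}

\begin{proof}
Take $h\in I$. For an integer $k$, we have $h+k>0$ if $k\geqslant q$, and $h+k<0$ if $k<q$. Now
$$
\frac{R^\prime(h)}{R(h)}=\sum_{\tau_i>q}\ \sum_{k=q}^{\tau_i-1}\frac{1}{h+k}\ +\ \sum_{\tau_i<q}\ \sum_{k=\tau_i}^{q-1}\frac{-1}{h+k},
$$
and every summand is positive. Since $g_0,\ldots,g_n$ have no common zero on $X$,
one of them does not vanish identically on the centre of $E$.
For this form $\tau_i=0<q$, so the second sum is not empty.
\end{proof}

Lemmas~\ref{lemma:critical} and \ref{lemma:monotone} contradict each other. We have proved

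\begin{corollary}
\label{corollary:strict}
If $e\geqslant 2$, then $\sum_{i=0}^{n}\ord_E(g_i)/l_i<\frac{n+1}{r}A_X(E)$.
\end{corollary}

Now let $D_0,\ldots,D_n$ be as in Main Theorem.
Since $X$ is projectively normal, there are forms $g_i$ of positive degrees $l_i$
such that $D_i$ is $r/l_i$ times the divisor cut out by $g_i$. These forms have no common zero on $X$.
For every prime divisor $E$ over $X$, we get from \eqref{equation:chain} that
$$
\ord_E\Big(\frac{1}{n+1}\sum_{i=0}^{n}D_i\Big)=\frac{r}{n+1}\sum_{i=0}^{n}\frac{\ord_E(g_i)}{l_i}\leqslant A_X(E),
$$
and the inequality is strict for $e\geqslant 2$ by Corollary~\ref{corollary:strict}. This completes the proof of Main Theorem.

Both exceptions in Main Theorem are necessary.
For a linear space, take the coordinate hyperplanes. For a quadric, take the forms from Example~\ref{example:Fermat} with $d=2$.

\section{Applications}
\label{section:applications}

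We start with linear systems.

\begin{corollary}
\label{corollary:alpha}
Let $\mathfrak{a}$ be the base ideal of a linear subsystem of $|lH|$ whose base locus is not empty
and has codimension at least $k$, where $1\leqslant k\leqslant n$. Then
$$
\mathrm{lct}(X;\mathfrak{a})\geqslant\frac{k}{n+1}\cdot\frac{r}{l},
$$
and the inequality is strict if $e\geqslant 2$.
\end{corollary}

\begin{proof}
Let $g_0,\ldots,g_{k-1}$ define general members of the subsystem, and let $g_k,\ldots,g_n$ be general forms of degree $l$.
These forms have no common zero on $X$, and $\ord_E(g_i)\geqslant\ord_E(\mathfrak{a})$ for $i<k$.
Apply \eqref{equation:chain} and Corollary~\ref{corollary:strict} to a divisor $E$ that computes $\mathrm{lct}(X;\mathfrak{a})$.
\end{proof}

Zhu's invariant $\alpha^{(k)}(X)$ is the infimum of the numbers $p\cdot\mathrm{lct}(X;\mathfrak{a})$,
where $p\geqslant 1$ and $\mathfrak{a}$ is the ideal of a complete intersection of $k$ divisors in $|-pK_X|$.
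So Corollary~\ref{corollary:alpha} gives the inequality $\alpha^{(k)}(X)\geqslant k/(n+1)$ stated in Section~\ref{section:introduction}.

Next, we extend Main Theorem to any number of divisors in any position.

\begin{corollary}
\label{corollary:arrangements}
Let $D_1,\ldots,D_p$ be effective $\QQ$-divisors on $X$ with $D_j\sim_{\QQ}-K_X$, and let $w_1,\ldots,w_p$ be non-negative rational numbers.
Suppose that
$$
\sum_{Y\subset\mathrm{Supp}(D_j)}w_j\leqslant\frac{\codim_X(Y)}{n+1}
$$
for every irreducible subvariety $Y\subset X$.
Then the pair $(X,\sum_j w_jD_j)$ is log canonical, and it is Kawamata log terminal if $e\geqslant 2$.
\end{corollary}

\begin{proof}
Choose forms $s_1,\ldots,s_p$ of the same degree $l$ such that $D_j$ is $r/l$ times the divisor of $s_j$.
Fix a prime divisor $E$ over $X$, and set $u_j=\ord_E(s_j)$.
We may assume that $u_1\geqslant\cdots\geqslant u_p$. Dropping the divisors with $u_j=0$, we may also assume that $u_p>0$. Set $u_{p+1}=0$.

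Let $k_j$ be the codimension in $X$ of the set $\{s_1=\cdots=s_j=0\}$, which contains the centre of $E$.
By assumption, $w_1+\cdots+w_j\leqslant k_j/(n+1)$.
For $0\leqslant i<k_p$, let $j(i)$ be the smallest $j$ with $k_j>i$, and let $g_i$ be a general linear combination of $s_1,\ldots,s_{j(i)}$.
For $k_p\leqslant i\leqslant n$, let $g_i$ be a general form of degree $l$.
By induction on $i$, the form $g_i$ does not vanish on any component of $X\cap\{g_0=\cdots=g_{i-1}=0\}$.
Hence, $g_0,\ldots,g_n$ have no common zero on $X$. Summation by parts gives
$$
(n+1)\sum_{j=1}^{p}w_ju_j\leqslant\sum_{j=1}^{p}(u_j-u_{j+1})k_j=\sum_{i<k_p}u_{j(i)}\leqslant\sum_{i=0}^{n}\ord_E(g_i).
$$
It remains to apply \eqref{equation:chain} and Corollary~\ref{corollary:strict}.
\end{proof}

Finally, we return to the conjecture. A prime divisor $E$ over $X$ filters the homogeneous coordinate ring $\mathscr{R}$ of $X$
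by order of vanishing. Let $\mathrm{gr}_E(\mathscr{R})$ be the associated graded ring, which is bigraded by degree and by order.

\begin{corollary}
\label{corollary:beta}
Suppose that $e\geqslant 2$, and that $\mathrm{gr}_E(\mathscr{R})$ is a finite module over a subalgebra
generated by $n+1$ bihomogeneous elements of positive degrees. Then $\beta(E)>0$.
\end{corollary}

\begin{proof}
Replacing these elements by their powers, we may assume that they are the initial terms of forms $g_0,\ldots,g_n$ of the same degree $l$.
Then $\mathscr{R}/(g_0,\ldots,g_n)$ is finite-dimensional, so these forms have no common zero on $X$.
Since $\dim(\mathscr{R}_u)$ grows like $u^n$, the subalgebra is a polynomial ring.

Choose a free bigraded submodule of $\mathrm{gr}_E(\mathscr{R})$ of maximal rank.
The quotient is a torsion module, so its part of degree $u$ has dimension $O(u^{n-1})$, while the orders that occur in degree $u$ are $O(u)$.
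Therefore, as $u\to\infty$ through multiples of $l$, the average order in degree $u$, divided by $u$, has the same limit as for the polynomial ring.
This limit is $\frac{1}{(n+1)l}\sum_i\ord_E(g_i)$. By \cite{BlumJonsson}, it is also equal to $S_X(E)/r$.
Thus, Corollary~\ref{corollary:strict} gives $S_X(E)<A_X(E)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{AZSeshadri}
H.~Abban, Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023), 1109--1144.

\bibitem{AndersonFulton}
D.~Anderson, W.~Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge University Press, 2023.

\bibitem{AGP}
C.~Arezzo, A.~Ghigi, G.~P.~Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. \textbf{591} (2006), 177--200.

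\bibitem{BlumJonsson}
H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem{BlumXu}
H.~Blum, C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019), 609--656.

\bibitem{CDG}
L.~Campo, K.~DeVleming, T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem{dFEM}
T.~de Fernex, L.~Ein, M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003), 219--236.

\bibitem{EdidinGraham}
D.~Edidin, W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{ELM}
L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{FujitaCriterion}
K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

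\bibitem{FujitaAlpha}
K.~Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019), 519--530.

\bibitem{FujitaOdaka}
K.~Fujita, Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem{Givental1}
A.~Givental, \emph{Homological geometry I. Projective hypersurfaces}, Selecta Math. \textbf{1} (1995), 325--345.

\bibitem{Givental2}
A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), 613--663.

\bibitem{Hu}
Y.~Hu, \emph{K-stability of a class of smooth Fano complete intersections}, arXiv:2610.03311.

\bibitem{Li}
C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem{LiuXu}
K.~Liu, H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

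\bibitem{Mustata}
M.~Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem{Zhang}
S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\bibitem{Zhu}
Z.~Zhu, \emph{Higher codimensional alpha invariants and characterization of projective spaces}, Internat. J. Math. \textbf{31} (2020).

\bibitem{Zhuang}
Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index 1}, Duke Math. J. \textbf{169} (2020), 2205--2229.

\end{thebibliography}

\end{document}
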